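\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SA}{\mathrm{SA}}

\title{A Short Proof of Sherali-Adams Integrality Gaps \\ at the Log-Density Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-density method predicts how well Densest $k$-Subgraph and its relatives can be approximated. In support of these predictions, Chlamt\'a\v{c} and Manurangsi proved that in a random $c$-uniform hypergraph with edge probability $n^{-\alpha}$, $\tilde\Omega(\log n)$ rounds of Sherali-Adams fail to refute the existence of $n^{\beta+o(1)}$ vertices spanning $n^{\beta(c-\alpha)-o(1)}$ hyperedges.

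We give a short, elementary proof of their theorem in its full generality. Keep each of the $m$ hyperedges with probability $1/m$. Up to a dampening factor, our solution assigns to a vertex set the probability that the kept hyperedges cover it, raised to the power $1-\beta$. This works for $r$ rounds in \emph{every} uniform hypergraph in which no $r$ vertices meet more than half of the hyperedges. As a by-product, the number of rounds in the theorem improves from $\tilde\Omega(\log n)$ to any $n^{o(1/c)}$.
\end{abstract}

\section{Introduction}

The log-density framework of Bhaskara et al.~\cite{BCCFV10} uses random instances as a guide to the design of approximation algorithms. Its first application was Densest $k$-Subgraph (D$k$S), which asks for $k$ vertices of a given graph spanning as many edges as possible. It was later applied to Smallest $p$-Edge Subgraph (S$p$ES)~\cite{CDK12}, which asks for $p$ edges touching as few vertices as possible, and to Small Set Bipartite Vertex Expansion (SSBVE)~\cite{CDM17}.

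The framework also predicts where algorithms should fail. Take a random graph with $n$ vertices and $m$ edges, and plant a random subgraph on $n^\beta$ of its vertices. Counting small witnesses reveals the planted subgraph if it has polynomially more than $m^\beta$ edges. If it has polynomially fewer, and $\beta\le 1/2$, then detecting it is conjectured to be hard~\cite{CDK12,CDM17}. The value $m^\beta$ is the \emph{log-density threshold}.

Chlamt\'a\v{c} and Manurangsi~\cite{CM18} showed that the Sherali-Adams hierarchy~\cite{SA90} is stuck at this threshold for all densities and all $\beta$, in graphs and in hypergraphs, even when the objective function is lifted. Their proof rests on a detailed study of the small subhypergraphs of a random hypergraph. The purpose of this paper is to show that a different choice of solution makes such a study unnecessary.

\subsection{Our Results}

We derive the theorem of~\cite{CM18}, stated below as Theorem~\ref{thm:random}, from a deterministic fact. Call a hypergraph \emph{$r$-robust} if it has at least one hyperedge and no set of at most $r$ vertices meets more than half of its hyperedges.

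\begin{theorem}[informal; see Theorem~\ref{thm:det}]
In every $r$-robust $c$-uniform hypergraph with $n$ vertices and $m$ hyperedges, and for every $0<\beta<1$, there is an $r$-round Sherali-Adams solution for the existence of $2r+2cn^\beta$ vertices spanning $m^\beta/(4(2r)^c)$ hyperedges, with both bounds lifted.
\end{theorem}

Write $\cG_c(n,q)$ for the random hypergraph on $n$ vertices in which each $c$-set is a hyperedge independently with probability $q$. Its robustness, in the range we need, follows from the Chernoff bound.

The dependence on $r$ is explicit, so we also obtain the integrality gaps of~\cite{CM18} for Densest $k$-Subhypergraph (D$k$SH) and Minimum $p$-Union (M$p$U) with many more rounds. These are the $c$-uniform versions of D$k$S and S$p$ES. In both corollaries, $c\ge2$ and $0<\alpha<c-1$ are constants, $G\sim\cG_c(n,n^{-\alpha})$, and $1\le r\le n^\delta$ for a small enough constant $\delta=\delta(c,\alpha)>0$.

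\begin{corollary}\label{cor:dksh}
For $k=\lfloor n^{\alpha/(c-1)}\rfloor$, w.h.p.\ the $r$-round Sherali-Adams relaxation of D$k$SH with lifted objective has integrality gap $\Omega\bigl(n^{\alpha(1-\alpha/(c-1))}/(r^c\log n)\bigr)$ on $G$.
\end{corollary}

\begin{corollary}\label{cor:mpu}
For $p=\lfloor n^{\alpha/(c-1)}\rfloor$, w.h.p.\ the $r$-round Sherali-Adams relaxation of M$p$U with lifted objective has integrality gap $\Omega\bigl(n^{\frac{\alpha(c-1-\alpha)}{(c-1)(c-\alpha)}}/(r^c\log n)\bigr)$ on $G$.
\end{corollary}

\subsection{Related Work}

Bhaskara et al.~\cite{BCVGZ12} proved a Sherali-Adams gap for D$k$S with $k=\sqrt n$ and edge probability about $n^{-1/2}$, using a solution defined by minimum Steiner trees. The dampening factor that we use is theirs, as is Lemma~\ref{lem:damp}, which we reprove for completeness. Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM17} gave an analogous gap for SSBVE.

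The closest work to ours is~\cite{CM18}. Their solution, motivated by pseudo-calibration, has the form $L^{-|S|}w_S^{1-\beta}$. Here $w_S$ is the maximum of $n^{\alpha'|E(S')|-|S'|}$ over sets $S'\supseteq S$ below a size cutoff, and $\alpha'$ is slightly smaller than $\alpha$. They show that the cutoff is irrelevant, use supermodularity to obtain nested maximizers, and reduce the size constraint to counting strictly balanced extensions. These counts are then controlled by the Kim-Vu inequality~\cite{KV00}. We keep the outer form of their solution but replace $w_S$, which removes all four steps.

Jones, Potechin, Rajendran and Xu~\cite{JPRX23} subsequently proved a lower bound for degree $n^{\Omega(1)}$ of the stronger Sum-of-Squares hierarchy, by pseudo-calibration and graph matrix analysis. Their theorem concerns graphs, with $k\le\sqrt n$ and a fixed polynomial distance from the threshold, and so does not cover the range considered here.

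\subsection{Our Technique}

For any random vertex set $X$, the numbers $z_S=\Pr[S\subseteq X]$ satisfy
\[
\sum_{i} z_{S\cup\{i\}}=\Ex\bigl[\,|X|\cdot\ind[S\subseteq X]\,\bigr].
\]
If $X$ stays small after conditioning on $S\subseteq X$, then the $n$ ratios $z_{S\cup\{i\}}/z_S$ are not much more than $1/n$ \emph{on average}. If $X$ is the union of a few random hyperedges, then moreover \emph{each} of the $m$ ratios $z_{S\cup e}/z_S$ is at least about $1/m$. Now raise everything to the power $1-\beta$. The hyperedge ratios sum to at least about $m^\beta$, and by concavity the vertex ratios sum to at most about $n^\beta$. These are the density and size constraints. We never need to know which vertices have a large ratio, which is the main difficulty in~\cite{BCVGZ12,CM18}.

The two estimates on $z_S$ use standard ideas. The first is the simplest case of Harris's inequality~\cite{Har60}. The second adapts the usual bound on the total influence of a DNF of small width~\cite[Chapter~4]{OD14}. We prove both directly.

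\subsection{Organization}

Section~\ref{sec:main} contains the entire proof of the main theorem. Section~\ref{sec:gaps} derives the corollaries, and Section~\ref{sec:open} lists some questions. Outside their main theorem, Chlamt\'a\v{c} and Manurangsi remark that their solution also satisfies lifted degree constraints. Appendix~\ref{sec:degree} obtains these too, by changing the random set $X$.

\section{The Sherali-Adams Solution and Its Analysis}
\label{sec:main}

Let $G=(V,E)$ be a $c$-uniform hypergraph with $n$ vertices and $m$ hyperedges, and let $r\ge1$ be an integer. Given numbers $(y_S)_{S\subseteq V}$, put
\[
y_{S,T}=\sum_{J\subseteq T}(-1)^{|J|}y_{S\cup J}.
\]
This plays the role of the probability that all of $S$ and none of $T$ is selected. The system $\SA_r(G,k,p)$ requires that $y_\emptyset=1$ and that, for all $S,T\subseteq V$ with $|S|+|T|\le r$,
\begin{align}
\sum_{i\in V}y_{S\cup\{i\},T}&\le k\,y_{S,T},\label{eq:size}\\
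\sum_{e\in E}y_{S\cup e,T}&\ge p\,y_{S,T},\label{eq:density}\\
0\le y_{S,T}&\le1.\label{eq:box}
\end{align}
Following~\cite{CM18}, we call~\eqref{eq:size} the \emph{size constraint} and~\eqref{eq:density} the \emph{density constraint}.

\begin{theorem}\label{thm:random}
Fix constants $0<\beta,\varepsilon<1$. Let $c=c(n)=O(\log\log n)$, let $\varepsilon<\alpha<c-\varepsilon$, and let $r=r(n)$ satisfy $c\log r=o(\log n)$. Then w.h.p.\ over $G\sim\cG_c(n,n^{-\alpha})$, the system $\SA_r(G,k,p)$ is feasible with $k=n^{\beta+o(1)}$ and $p=n^{\beta(c-\alpha)-o(1)}$.
\end{theorem}

The main theorem of~\cite{CM18} is this statement for some $r=\tilde\Omega(\log n)$. Here one may take $r=\lceil\log n\rceil$, or even $r=\lceil 2^{\sqrt{\log n}}\rceil$. We deduce it in Section~\ref{sec:random} from the following.

\begin{theorem}\label{thm:det}
If $G$ is $r$-robust and $0<\beta<1$, then $\SA_r(G,k,p)$ is feasible with
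\[
k=2r+2cn^\beta\qquad\text{and}\qquad p=\frac{m^\beta}{4(2r)^c}.
\]
\end{theorem}

\paragraph{The Solution.}
Let $F\subseteq E$ contain each hyperedge independently with probability $1/m$. A family of hyperedges \emph{covers} $S$ if its union contains $S$. Put $L=2r$, and for every $S\subseteq V$ define
\begin{equation}\label{eq:solution}
z_S=\Pr[F\text{ covers }S],\qquad y_S=L^{-|S|}\,z_S^{1-\beta}.
\end{equation}
Clearly $y_\emptyset=1$ and $0\le y_S\le1$. Until Section~\ref{sec:random}, the hypergraph $G$ is fixed and only $F$ is random.

\subsection{The Dampening Factor}

\begin{lemma}[after \cite{BCVGZ12}]\label{lem:damp}
Let $S,T\subseteq V$ with $|T|\le r$. If $S$ meets $T$, then $y_{S,T}=0$. Otherwise, $y_S/2\le y_{S,T}\le y_S$.
\end{lemma}

\begin{proof}
For $j\notin T$, splitting the defining sum according to whether $j\in J$ gives
\begin{equation}\label{eq:rec}
y_{S,T\cup\{j\}}=y_{S,T}-y_{S\cup\{j\},T}.
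\end{equation}
This vanishes when $j\in S$, which proves the first claim. For the second, we show by induction on $|T|\le r$ that
\[
(1-|T|/L)\,y_S\le y_{S,T}\le y_S\qquad\text{for all $S$ disjoint from $T$.}
\]
This is trivial for $T=\emptyset$. Let $j\notin S\cup T$. Since $z_{S\cup\{j\}}\le z_S$, the induction hypothesis gives $0\le y_{S\cup\{j\},T}\le y_{S\cup\{j\}}\le y_S/L$. Now~\eqref{eq:rec} yields the claim for $T\cup\{j\}$.
\end{proof}

The lemma gives~\eqref{eq:box}. It also shows that every term of~\eqref{eq:size} and~\eqref{eq:density} is zero when $S$ meets $T$. It remains to check these two constraints for disjoint $S,T$ with $|S|+|T|\le r$.

\subsection{Proof of the Density Constraint}
\label{sec:density}

Fix $e\in E$. The law of $F$ conditioned on $e\in F$ is the law of $F\cup\{e\}$. Hence
\begin{equation}\label{eq:z-edge}
z_{S\cup e}\ge\Pr[e\in F]\cdot\Pr[F\cup\{e\}\text{ covers }S]\ge\frac{z_S}{m},
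\end{equation}
and so $y_{S\cup e}\ge L^{-c}m^{\beta-1}y_S$. By robustness, at least $m/2$ hyperedges avoid $T$. Lemma~\ref{lem:damp} therefore gives
\[
\sum_{e\in E}y_{S\cup e,T}
\ \ge\sum_{e\in E:\,e\cap T=\emptyset}\frac{y_{S\cup e}}{2}
\ \ge\ \frac{m^\beta}{4L^c}\,y_S
\ \ge\ p\,y_{S,T}.
\]

\subsection{Proof of the Size Constraint}
\label{sec:size}

\begin{lemma}\label{lem:size}
For every $S\subseteq V$, we have $\sum_{i\in V}z_{S\cup\{i\}}\le c(|S|+1)\,z_S$.
\end{lemma}

\begin{proof}
Since $F$ covers at most $c|F|$ vertices, the sum is at most $c\,\Ex\bigl[|F|\cdot\ind[F\text{ covers }S]\bigr]$. If $F$ covers $S$, then so does a subfamily of at most $|S|$ hyperedges, and deleting any hyperedge outside this subfamily leaves $S$ covered. Thus
\[
|F|\cdot\ind[F\text{ covers }S]\ \le\ |S|\cdot\ind[F\text{ covers }S]+\sum_{e\in E}\ind[e\in F]\cdot\ind[F\setminus\{e\}\text{ covers }S].
\]
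In each of the last $m$ terms the two factors are independent, with expectations $1/m$ and at most $z_S$. So the right-hand side has expectation at most $(|S|+1)z_S$.
\end{proof}

By the concavity of $x\mapsto x^{1-\beta}$, Lemma~\ref{lem:size}, and $|S|+1\le L$,
\[
\sum_{i\in V}z_{S\cup\{i\}}^{1-\beta}\ \le\ n^\beta\Bigl(\sum_{i\in V}z_{S\cup\{i\}}\Bigr)^{1-\beta}\ \le\ cL\,n^\beta z_S^{1-\beta}.
\]
Separating the terms with $i\in S$, and using Lemma~\ref{lem:damp} in the first and last steps, we get
\[
\sum_{i\in V}y_{S\cup\{i\},T}
\ \le\ |S|\,y_S+L^{-|S|-1}\sum_{i\notin S}z_{S\cup\{i\}}^{1-\beta}
\ \le\ (r+cn^\beta)\,y_S
\ \le\ k\,y_{S,T}.
\]
This completes the proof of Theorem~\ref{thm:det}.\qed

\subsection{Passing to Random Hypergraphs}
\label{sec:random}

\begin{lemma}\label{lem:robust}
Let $\mu=\binom nc q$ and suppose that $cr\le n/10$. With probability at least $1-2(n+1)^r\exp(-\mu/80)$, the hypergraph $\cG_c(n,q)$ is $r$-robust and has at least $\mu/2$ hyperedges.
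\end{lemma}

\begin{proof}
A set $T$ of at most $r$ vertices meets at most a $cr/n\le1/10$ fraction of all $c$-sets. So the number of hyperedges avoiding $T$ is binomial with mean at least $9\mu/10$. By the Chernoff bound, it exceeds $3\mu/4$ except with probability at most $\exp(-\mu/80)$. Likewise $m\le3\mu/2$ except with probability at most $\exp(-\mu/12)$. A union bound over the at most $(n+1)^r$ sets $T$, including $T=\emptyset$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The assumptions give $c^c=n^{o(1)}$ and $(2r)^c=n^{o(1)}$. Hence
\[
\mu\ge(n/c)^c\,n^{-\alpha}=n^{c-\alpha-o(1)}\ge n^{\varepsilon-o(1)},
\]
whereas $cr\log n=n^{o(1)}$. By Lemma~\ref{lem:robust}, w.h.p.\ $G$ is $r$-robust and $m\ge\mu/2$. Theorem~\ref{thm:det} then gives a solution with $k=2r+2cn^\beta=n^{\beta+o(1)}$ and $p=(\mu/2)^\beta/(4(2r)^c)=n^{\beta(c-\alpha)-o(1)}$.
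\end{proof}

\section{The Integrality Gaps}
\label{sec:gaps}

We use the relaxations of~\cite{CM18}. For D$k$SH, the value of the relaxation is the largest $p$ for which $\SA_r(G,k,p)$ is feasible. For M$p$U, it is the smallest such $k$. Their gap for SSBVE is deduced from the statement of their main theorem, and we do not repeat that deduction.

In the setting of the two corollaries, let $K=\lfloor n^{\alpha/(c-1)}\rfloor$, and take $\delta$ so small that $r=o(K)$ and $r^cK=o(n)$. Since $c-\alpha>1$, Lemma~\ref{lem:robust} shows that w.h.p.\ $G$ is $r$-robust and $m=\Omega(n^{c-\alpha})$. Then, uniformly in $\beta\in(0,1)$,
\begin{equation}\label{eq:m-beta}
m^\beta=\Omega\bigl((n^\beta)^{c-\alpha}\bigr).
\end{equation}

For the integral optimum, we use the standard fact that w.h.p.\ every set of $s$ vertices, $1\le s\le K$, spans fewer than $3s\log_2n$ hyperedges. Indeed, let $t=\lceil3s\log_2n\rceil$. Since $s^cn^{-\alpha}\le s$, a fixed $s$-set spans at least $t$ hyperedges with probability at most $\binom{s^c}{t}n^{-\alpha t}\le(3s/t)^t\le2^{-t}\le n^{-3s}$. The union bound over all sets gives $\sum_{s\ge1}n^{-2s}=o(1)$.

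\subsection{Densest $k$-Subhypergraph}

\begin{proof}[Proof of Corollary~\ref{cor:dksh}]
Here $k=K$. Define $\beta\in(0,1)$ by $n^\beta=k/(4c)$, so that $2r+2cn^\beta\le k$ for large $n$. By Theorem~\ref{thm:det} and~\eqref{eq:m-beta}, the relaxation has value $\Omega(k^{c-\alpha}/r^c)$. The optimum is $O(k\log n)$. The gap is thus $\Omega(k^{c-1-\alpha}/(r^c\log n))$, as claimed.
\end{proof}

\subsection{Minimum $p$-Union}

\begin{proof}[Proof of Corollary~\ref{cor:mpu}]
Here $p=K$. Define $\beta$ by $m^\beta=4(2r)^cp$. This quantity is $o(n)$, so $\beta\in(0,1)$. By Theorem~\ref{thm:det} and~\eqref{eq:m-beta}, the relaxation has value at most $2r+2cn^\beta=O(r^cp^{1/(c-\alpha)})$. The union of any $p$ hyperedges has at least $p/(3\log_2n)$ vertices. The gap is thus $\Omega(p^{1-1/(c-\alpha)}/(r^c\log n))$, as claimed.
\end{proof}

\section{Discussion and Open Questions}
\label{sec:open}

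Theorem~\ref{thm:det} shows that Sherali-Adams solutions at the log-density threshold exist under a very weak hypothesis. Randomness is needed mainly to keep the integral optimum far from the threshold. Any explicit robust hypergraph whose small subhypergraphs are sparse enough would therefore give an explicit integrality gap.

Two questions remain. First, what is the exact tradeoff between rounds and gap? For D$k$S we obtain a gap of $\Omega(n^{1/4}/(r^2\log n))$. Some polynomial loss in $r$ is to be expected, since $n^{O(\varepsilon)}$ rounds of the minimum-degree formulation reduce the gap to $O(n^{1/4-\varepsilon})$~\cite{BCCFV10}. Second, can a construction of this kind simplify the Sum-of-Squares lower bound of~\cite{JPRX23}? It would have to use more than robustness, because semidefinite programs beat the log-density threshold on random graphs for some parameters~\cite{BCCFV10}.

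\appendix

\section{Degree Constraints}
\label{sec:degree}

Some relaxations also require every selected vertex to have large degree in the selected subhypergraph. This requirement is not part of Theorem~\ref{thm:random}. Our method accommodates it if the random set is allowed to grow from vertices that it already contains.

\begin{theorem}
In Theorem~\ref{thm:random}, suppose further that $\alpha<c-1-\varepsilon$. Then w.h.p.\ there is a solution which also satisfies
\begin{equation}\label{eq:degree}
\sum_{e\in E:\,i\in e}y_{S\cup e,T}\ge n^{\beta(c-1-\alpha)-o(1)}\,y_{S,T}\qquad\text{whenever }|S|+|T|\le r\text{ and }i\in S.
\end{equation}
\end{theorem}

\begin{proof}
The link $\{e\setminus\{i\}:i\in e\in E\}$ of a vertex $i$ is distributed as $\cG_{c-1}(n-1,n^{-\alpha})$. By Lemma~\ref{lem:robust} and a union bound, w.h.p.\ $G$ and all its links are $r$-robust, $m\ge n^{c-\alpha-o(1)}$, and every vertex $i$ has degree $d_i\ge n^{c-1-\alpha-o(1)}$. Fix such a $G$.

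Let $X_0=\emptyset$, and obtain $X_{t+1}$ by adding to $X_t$ the vertices of one random hyperedge. With probability $1/2$, and always when $t=0$, this hyperedge is uniform in $E$. Otherwise it is a uniform hyperedge through a uniform vertex of $X_t$. Let $N$ be independent of this process, with $\Pr[N=t]=2^{-t-1}$ for $t\ge0$. Put $X=X_N$ and $z_S=\Pr[S\subseteq X]$, and let $y_S=L^{-|S|}z_S^{1-\beta}$ as before. We need three estimates.

First, $\Pr[N=t+1]=\frac12\Pr[N=t]$ implies that $z_A\ge\frac12\Pr[A\subseteq X_{N+1}]$ for every $A\subseteq V$. The step after time $N$ picks any given $e\in E$ with conditional probability at least $1/(2m)$, so
\begin{equation}\label{eq:a1}
z_{S\cup e}\ge\frac{z_S}{4m}.
\end{equation}

Second, let $|S|\le r$. No vertex is isolated, so iterating~\eqref{eq:a1} gives $z_S\ge(4m)^{-r}$. Since $\Ex[(3/2)^N]=2$, Jensen's inequality yields
\[
(3/2)^{\Ex[N\mid S\subseteq X]}\le\Ex\bigl[(3/2)^N\bigm|S\subseteq X\bigr]\le 2/z_S\le2(4m)^r.
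\]
Put $B=c\log_{3/2}(2(4m)^r)$, which is $n^{o(1)}$ because $m\le n^c$. As $|X|\le cN$, we obtain
\begin{equation}\label{eq:a2}
\sum_{i\in V}z_{S\cup\{i\}}=z_S\,\Ex\bigl[\,|X|\bigm|S\subseteq X\bigr]\le Bz_S.
\end{equation}

Third, let $i\in S\cap e$. If $S\subseteq X$, the step after time $N$ picks $e$ with conditional probability at least $1/(2|X|d_i)$. By~\eqref{eq:a2} and the convexity of $1/x$,
\begin{equation}\label{eq:a3}
z_{S\cup e}\ge\frac{z_S}{4d_i}\,\Ex\Bigl[\frac1{|X|}\Bigm|S\subseteq X\Bigr]\ge\frac{z_S}{4Bd_i}.
\end{equation}

Lemma~\ref{lem:damp} used only that $z_S$ is nonnegative and nonincreasing in $S$, so it still applies. The calculations of Sections~\ref{sec:density} and~\ref{sec:size}, with~\eqref{eq:a1} in place of~\eqref{eq:z-edge} and~\eqref{eq:a2} in place of Lemma~\ref{lem:size}, give~\eqref{eq:density} with $p=m^\beta/(16L^c)$ and~\eqref{eq:size} with $k=2r+2Bn^\beta$.

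For~\eqref{eq:degree} we may assume that $S\cap T=\emptyset$. Then $i\notin T$, so at least $d_i/2$ hyperedges through $i$ avoid $T$. By Lemma~\ref{lem:damp} and~\eqref{eq:a3},
\[
\sum_{e\in E:\,i\in e}y_{S\cup e,T}\ \ge\ \frac{d_i}{4}\,L^{-c}(4Bd_i)^{\beta-1}y_S\ \ge\ \frac{d_i^\beta}{16BL^c}\,y_{S,T}.
\]
Since $BL^c=n^{o(1)}$, this is~\eqref{eq:degree}.
\end{proof}

\end{document}
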